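\documentclass[10pt]{amsart}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xurl}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\translate}[2]{\overrightarrow{#1}^{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Formula for Small Kakeya Sets in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez-Delgado and de la Salle proved that $\R^d$ contains a Kakeya set whose $\delta$-neighbourhood has volume $O(|\log\delta|^{-(d-1)})$. We define such a set by one explicit series and prove the bound in less than a page. The proof treats all scales at once, with no induction, limiting construction or randomness. The same estimate yields their theorem on overlapping tubes with disjoint translates.
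\end{abstract}

\maketitle

\section{Introduction}

We call a compact subset of $\R^d$ a Kakeya set if every direction is the direction of some unit segment inside it. Besicovitch \cite{Bes} discovered that such a set can have measure zero when $d\geq2$. One can then ask how fast the volume of its $\delta$-neighbourhood can tend to $0$. In the plane the answer is $1/|\log\delta|$: the lower bound is due to C\'ordoba \cite{Cor}, and Keich \cite{Kei} attained it by refining the Perron tree construction. Cartesian products of planar examples give the rate $|\log\delta|^{-\lfloor d/2\rfloor}$ in $\R^d$, and Craig \cite{Cra} obtained $(\log|\log\delta|/|\log\delta|)^{d-1}$.

The purpose of this note is to give a short proof of the following result of Fern\'andez-Delgado and de la Salle \cite[Theorem 1.3]{FdS}.

\begin{theorem}\label{thm:kakeya}
In every dimension $d\geq1$ there are a Kakeya set $E\subset\R^d$ and a constant $C_d$ such that the $\delta$-neighbourhood $\Nb_\delta(E)$ satisfies
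\[
|\Nb_\delta(E)|\leq \frac{C_d}{|\log\delta|^{d-1}}\qquad\text{for all }\delta\in(0,1).
\]
\end{theorem}

For $d\geq2$, our set $E$ is the union of $d$ copies, obtained by exchanging coordinates, of
\begin{equation}\label{eq:formula}
\boxed{F=\Big\{\Big(\sum_{j=1}^\infty \frac{t-2\sin(\log j)}{2^j}\,\eps_j,\ t\Big)\ \Big|\ t\in[-1,1],\ \eps_1,\eps_2,\ldots\in\{-1,1\}^{d-1}\Big\}.}
\end{equation}
The exponent $d-1$ is expected to be the best possible; see \cite[Section 5.3]{FdS}.

We know of two earlier proofs of Theorem~\ref{thm:kakeya}. The original one builds Perron trees over polytopes by induction and thickens them, which gives one set for each $\delta$. It then merges these sets by a patching argument along the scales $2^{-2^n}$. A second proof, by Altaf \cite{Alt}, combines $d-1$ independent random planar Cantor sets. It rests on an estimate for the expected length of their projections, adapted from Peres and Solomyak \cite{PS}, and reaches all scales by successive conditioning. The proof below needs only the sum $\sum_{k\geq1}k2^{-k}=2$, elementary calculus and Fubini's theorem.

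The ingredients of \eqref{eq:formula} have a history. Constructing the intercept of a line from the digits of its slope goes back to Sawyer \cite{Saw}, whose method Wisewell \cite{Wis} extended to higher dimensions, and Keich \cite{Kei} describes Perron trees by finite sums of this kind. The closest precedent is Bishop's planar construction \cite{Bis}, see also \cite[Chapter 9]{BP}. It starts from a dense sequence whose increments tend to $0$, covers each slice by $2^k$ short intervals, and for a suitable sequence gives the optimal planar rate. Expanded in binary digits, Bishop's series has the same shape as \eqref{eq:formula} with $d=2$, and Lemma~\ref{lem:slice} is a vector-valued form of his covering argument. The passage to $\R^d$ through slices that are Cartesian products appears in \cite[Remark 4.4]{FdS}, at a single scale, and in \cite{Alt}. Our contribution is to combine these ideas with the choice $\sin(\log j)$, after which nothing remains to be thickened, patched or selected.

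\subsection{Application to Fourier analysis}

A $\delta$-tube $R$ is a cylinder of radius $\delta$ whose axis is an oriented unit segment. We write $\translate{R}{\alpha}$ for the tube obtained by sliding $R$ forward along its axis by the distance $1+\alpha$. Our estimate also proves the second geometric result of Fern\'andez-Delgado and de la Salle \cite[Theorem 1.4]{FdS}.

\begin{theorem}\label{thm:tubes}
Fix $d\geq2$ and $\alpha>0$. For each $\delta\in(0,1)$ one can find $\delta$-tubes $R_1,\dots,R_N\subset\R^d$, with $N\geq1$, such that the tubes $\translate{R_i}{\alpha}$ are pairwise disjoint and
\[
\Big|\bigcup_{i=1}^N R_i\Big|\leq\frac{C_{d,\alpha}}{|\log\delta|^{d-1}}\sum_{i=1}^N|R_i|,
\]
where $C_{d,\alpha}$ does not depend on $\delta$.
\end{theorem}

This is the geometric input for the logarithmic Besov regularity of $L_p$-bounded radial Fourier multipliers \cite[Corollary 1.5]{FdS}. That deduction, which is based on \cite{dlS}, uses only the statement of Theorem~\ref{thm:tubes}, and we do not repeat it.

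\subsection{Idea of the construction}

Think of $t$ as the height, and put $\tau_j=2\sin(\log j)$. Each sequence of digits $(\eps_j)$ in \eqref{eq:formula} determines a line of slope $\sum_j2^{-j}\eps_j$. Changing the $j$-th digit pivots this line about its point at height $\tau_j$.

Now look at the slice at height $\tau_m$. The first $m$ digits produce at most $2^{m(d-1)}$ points. One would expect the other digits to move these points by about $2^{-m}$. But if the pivots $\tau_j$ move at speed at most $\eta$, the next digits pivot very near this height, and the displacement is only $O(\eta2^{-m})$. The slice therefore has measure $O(\eta^{d-1})$, and so does its $\delta$-neighbourhood as long as $2^m\delta\leq\eta$.

So we want the pivots to pass through all heights, at speed $O(1/L)$, before an index $L$ comparable to $|\log\delta|$. The function $2\sin(\log u)$ does this on $[e^{-2\pi}L,L]$ for every $L>0$. This is why one set works for every $\delta$.

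\subsection*{Organization}
Section~\ref{sec:notation} introduces the lines, and Section~\ref{sec:slice} bounds the slices of their neighbourhood. Section~\ref{sec:applications} derives the two theorems from this bound, independently of each other.

\section{Definitions and notation}\label{sec:notation}

Theorem~\ref{thm:kakeya} holds for $d=1$ with $E=[0,1]$, so from now on $d\geq2$. Points of $\R^d$ are written $(\mathbf x,t)$, with $\mathbf x\in\R^{d-1}$ and height $t\in\R$. The slice of $X\subset\R^d$ at height $t$ is $X_t=\{\mathbf x\mid(\mathbf x,t)\in X\}$. We write $\Nb_\delta(X)$ for the set of points at Euclidean distance at most $\delta$ from some point of $X$, and $|\cdot|$ for Lebesgue measure in $\R^d$ or $\R^{d-1}$.

Let $D=\{-1,1\}^{d-1}$, let $J$ be either $\{1,\dots,n\}$ or $\{1,2,\dots\}$, and let $(\tau_j)_{j\in J}$ be a bounded real sequence. For $\eps=(\eps_j)\in D^J$, set
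\[
\ell_{\eps}(t)=\sum_{j\in J}2^{-j}(t-\tau_j)\,\eps_j,\qquad
\Lambda_{\eps}=\{(\ell_{\eps}(t),t)\mid t\in\R\},\qquad
\Lambda=\bigcup_{\eps\in D^J}\Lambda_{\eps}.
\]
Then $\Lambda_{\eps}$ is a line with direction $(\mathbf a,1)$, where $\mathbf a=\sum_j2^{-j}\eps_j\in[-1,1]^{d-1}$. In particular $\|\ell_{\eps}(t)-\ell_{\eps}(t')\|_\infty\leq|t-t'|$, and so
\begin{equation}\label{eq:near}
(\mathbf x,t)\in\Nb_\delta(\Lambda_{\eps})\quad\Longrightarrow\quad\|\mathbf x-\ell_{\eps}(t)\|_\infty\leq2\delta.
\end{equation}

\section{The slice estimate}\label{sec:slice}

\begin{lemma}\label{lem:slice}
Let $t\in\R$, $s\geq0$ and $\eta>0$. Assume that $|t-\tau_j|\leq\eta(j-s)$ for all $j\in J$ with $j>s$. Then for every $\delta>0$,
\[
|\Nb_\delta(\Lambda)_t|\leq\big(4\eta+4\cdot2^s\delta\big)^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor s\rfloor$. As $\eps$ varies, the sum of the terms of $\ell_{\eps}(t)$ with $j\leq m$ takes at most $2^{m(d-1)}$ values. The sum of the remaining terms has sup norm at most
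\[
\sum_{j>m}2^{-j}\eta(j-m)=2\cdot2^{-m}\eta.
\]
By \eqref{eq:near}, the slice $\Nb_\delta(\Lambda)_t$ is therefore covered by $2^{m(d-1)}$ cubes of side $4\cdot2^{-m}\eta+4\delta$. Their total measure is $(4\eta+4\cdot2^m\delta)^{d-1}$, and $m\leq s$.
\end{proof}

\section{Applications to Kakeya-type problems}\label{sec:applications}

\subsection{A Kakeya set that is small at every scale}

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
Take $J=\{1,2,\dots\}$ and $\tau_j=2\sin(\log j)$, so that the set $F$ of \eqref{eq:formula} is $\Lambda\cap\{|t|\leq1\}$. It is compact, being a continuous image of $D^J\times[-1,1]$. Binary expansion of the numbers $(1+a_i)/2$ shows that every $\mathbf a\in[-1,1]^{d-1}$ has the form $\sum_j2^{-j}\eps_j$. Hence $F$ contains a unit segment in every direction whose last coordinate is largest in absolute value. Let $E$ be the union, over $1\leq i\leq d$, of the images of $F$ under the exchange of the $i$-th and last coordinates. Then $E$ is a Kakeya set.

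Write $\delta=4^{-L}$ with $L>0$, and let $t\in[-2,2]$. When $u$ runs through $[e^{-2\pi}L,L]$, its logarithm runs through an interval of length $2\pi$. So
\[
t=2\sin(\log s)\qquad\text{for some }s\in[e^{-2\pi}L,L].
\]
On $[s,\infty)$ the derivative of $2\sin(\log u)$ is at most $2/s$ in absolute value, so Lemma~\ref{lem:slice} applies with $\eta=2/s\leq2e^{2\pi}/L$. Moreover $2^s\delta\leq2^{-L}\leq1/L$. We obtain
\[
|\Nb_\delta(F)_t|\leq\Big(\frac{8e^{2\pi}+4}{L}\Big)^{d-1}.
\]
Since $\delta<1$, the slices of $\Nb_\delta(F)$ with $|t|>2$ are empty. By Fubini's theorem,
\[
|\Nb_\delta(E)|\leq d\,|\Nb_\delta(F)|\leq4d\,\Big(\frac{(8e^{2\pi}+4)\log4}{|\log\delta|}\Big)^{d-1}.\qedhere
\]
\end{proof}

\subsection{Overlapping tubes with disjoint translates}

Here only one scale matters, and we use equally spaced pivots, as in Keich's trees.

\begin{proof}[Proof of Theorem~\ref{thm:tubes}]
Put $\beta=\min(\alpha,1)/(4\sqrt d)$. If $\delta>\beta/8$, then $|\log\delta|\leq\log(8/\beta)$ and a single tube will do. Otherwise choose $n\geq1$ with
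\[
\beta/8<2^n\delta\leq\beta/4,
\]
and take $J=\{1,\dots,n\}$ and $\tau_j=2j/n$. For $\eps\in D^J$, let $R_{\eps}$ be the $\delta$-tube whose axis lies on $\Lambda_{\eps}$, points upwards and ends at height $2-2\beta$. Along $\Lambda_{\eps}$, the height grows by an amount between $1/\sqrt d$ and $1$ per unit length. As $\delta\leq\beta\leq1/4$ and $\alpha/\sqrt d\geq4\beta$, it follows that
\[
R_{\eps}\subset\Nb_\delta(\Lambda_{\eps})\cap\{0\leq t\leq2-\beta\},\qquad
\translate{R_{\eps}}{\alpha}\subset\Nb_\delta(\Lambda_{\eps})\cap\{t\geq2+\beta\}.
\]

We first check disjointness. Let $t\geq2+\beta$, and let $k$ be the first index at which two sequences $\eps\neq\eps'$ differ. The numbers $t-\tau_j$ decrease with $j$ and are at least $\beta$, so
\[
\|\ell_{\eps}(t)-\ell_{\eps'}(t)\|_\infty\geq2(t-\tau_k)\Big(2^{-k}-\sum_{k<j\leq n}2^{-j}\Big)\geq2\beta\,2^{-n}\geq8\delta.
\]
By \eqref{eq:near}, a common point of $\translate{R_{\eps}}{\alpha}$ and $\translate{R_{\eps'}}{\alpha}$ at height $t$ would make the left-hand side at most $4\delta$. So the translates are pairwise disjoint.

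Next, for $0\leq t\leq2-\beta$, Lemma~\ref{lem:slice} applies with $s=nt/2$ and $\eta=2/n$, and we have $2^s\delta\leq2^{s-n}\leq2^{-\beta n/2}\leq2/(\beta n)$. Writing $\omega$ for the volume of the unit ball of $\R^{d-1}$, we get
\[
\Big|\bigcup_{\eps}R_{\eps}\Big|\leq2\Big(\frac{8+8/\beta}{n}\Big)^{d-1},\qquad
\sum_{\eps}|R_{\eps}|=\omega\,(2^n\delta)^{d-1}\geq\omega\,(\beta/8)^{d-1}.
\]
The theorem follows, because $|\log\delta|\leq n\log2+\log(8/\beta)\leq n\log(16/\beta)$.
\end{proof}

\end{document}
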